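\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathcal R}

\begin{document}

\title{Skew Cancellation by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short, elementary proof of the two main theorems of Tang, Zhang
and Zhao on skew cancellation. It shows that every Ore domain with
$\DD(1)=A$ is strongly skew cancellative. Gelfand--Kirillov dimension,
homological transcendence degree and the theory of stratiform rings are all
replaced by linear algebra over a division ring.
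\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $\Bbbk$, over which all algebras and their homomorphisms are
taken. The cancellation problem asks whether an algebra can be recovered from
a polynomial ring over it; see \cite{AEH} for the commutative case and
\cite{BZ} for the noncommutative one. The same question for a single Ore
extension was studied in \cite{AKP, Bg, BHHV}, and Tang, Zhang and Zhao
\cite{TZZ} took it up for several variables.

We begin with their terminology. An {\it $n$-step extension} of an algebra
$A$ is an algebra $A_n$ obtained by setting
$$A_0=A,\qquad A_i=A_{i-1}[t_i;\sigma_i,\delta_i]\quad (1\le i\le n),$$
where $\sigma_i$ is an automorphism and $\delta_i$ a $\sigma_i$-derivation of
$A_{i-1}$. We write $B_n$ for an $n$-step extension of a second algebra $B$,
and call its variables $s_1,\dots,s_n$.

\begin{definition}\cite[Definitions 0.7 and 0.8]{TZZ}
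An algebra $A$ is {\it strongly skew cancellative} if $A_n\cong B_n$ forces
$A\cong B$, whatever $n$, $B$ and the two extensions may be. It is
{\it strongly $\sigma$-algebraically cancellative} (respectively,
{\it strongly $\delta$-cancellative}) if this holds whenever the
automorphisms in both extensions are locally algebraic (respectively,
identity maps).
\end{definition}

Here an automorphism is {\it locally algebraic} if each element lies in a
finite dimensional stable subspace. The hypothesis on $A$ is expressed
through the following subalgebra.

\begin{definition}\cite{CYZ}
Let $A$ be a domain. Put $D_0=\{1\}$, and let $D_{j+1}$ be the subalgebra
generated by all $g\in A$ such that $agb$ is a nonzero element of $D_j$ for
some $a,b\in A$. The {\it divisor subalgebra} $\DD(1)$ is $\bigcup_j D_j$.
\end{definition}

The authors of \cite{TZZ} single out two theorems as their main results.

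\begin{theorem}\cite[Theorem 0.9]{TZZ}
\label{thmGK}
An affine domain $A$ with finite GKdimension and $\DD(1)=A$ is strongly
$\sigma$-algebraically cancellative, and hence strongly
$\delta$-cancellative.
\end{theorem}

\begin{theorem}\cite[Theorem 0.10]{TZZ}
\label{thmStrat}
A noetherian stratiform domain $A$ with $\DD(1)=A$ is strongly skew
cancellative within the class of noetherian stratiform domains.
\end{theorem}

{\it Stratiform} means that the quotient division ring is reached from
$\Bbbk$ by finitely many steps, each a finite extension or the quotient ring
of an Ore extension \cite{Sc}. We will not use this condition.

In \cite{TZZ} the two theorems have separate proofs. The first uses the
behavior of GKdimension under Ore extensions and under passage to associated
graded rings. The second rests on the homological transcendence degree of
Yekutieli and Zhang \cite[Proposition 1.8]{YZ} and on Schofield's theorem on
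bimodules over stratiform rings \cite[Theorem 24]{Sc}. Both theorems appear
with the same hypotheses in the later survey \cite{HTW}, and we know of no
other proofs. We obtain them together, as special cases of the next statement.

\begin{theorem}
\label{thmMain}
Let $A$ be an Ore domain with $\DD(1)=A$, and let $B$ be any algebra. Every
isomorphism $\phi\colon A_n\to B_n$ between $n$-step extensions satisfies
$\phi(A)=B$. In particular, $A$ is strongly skew cancellative.
\end{theorem}

As in \cite{TZZ}, the inclusion $\phi(A)\subseteq B$ is immediate from
degrees, and the work lies in proving equality. There this is done by
comparing dimensions of $A$ and $B$ over $\Bbbk$, which must therefore be
finite. We measure only relative to $A$, by means of the following bound.
Write $Q(R)$ for the quotient division ring of an Ore domain $R$.

\begin{theorem}
\label{thmChain}
Let $A_n$ be an $n$-step extension of an Ore domain $A$, and let
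$$Q(A)=E_0\subset E_1\subset\cdots\subset E_m$$
be division subrings of $Q(A_n)$. If each $E_i$ has infinite dimension as a
right vector space over $E_{i-1}$, then $m\le n$.
\end{theorem}

To prove it we consider matroid rank functions on the right subspaces of
$Q(A_n)$ that are invariant under left multiplication. Over $Q(A)$, such a
function has a Hilbert polynomial, with $n+1$ coefficients, and each infinite
step of the chain uses up one coefficient. From the literature we need only
the basic facts on Ore domains and Dickson's lemma.

Several ingredients are borrowed. Formula \eqref{Eflat} below is Edmonds'
rank formula for the matroid induced by a submodular function \cite{Ed};
Ceria and Jurrius give it for subspaces in \cite[Theorem 25]{CJ}. The way we
compare two such minima goes back to Topkis \cite{To}. Invariant submodular
functions on subspaces are used in additive combinatorics \cite{BL}.
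Section \ref{sec3} adapts the leading-term method of Gr\"obner bases and of
Rentschler and Gabriel \cite{RG}. Chains of division subalgebras over $\Bbbk$
were studied by Bell \cite{Be1,Be2}, and for $A=\Bbbk$ Theorem \ref{thmChain}
concerns rings covered by Schofield's theory, so we claim no novelty for its
statement in that case. What we believe to be new is the combination of these
ingredients, the bound over an arbitrary $A$, and Theorem \ref{thmMain}.

Section \ref{sec1} fixes conventions. Section \ref{sec2} treats rank
functions, and Section \ref{sec3} proves Theorem \ref{thmChain}. The
cancellation theorems are deduced in Section \ref{sec4}. Section \ref{sec5}
has a comment on the locally algebraic case, an example settling a point left
open in \cite{TZZ}, and a question.

\section{Preliminaries}
\label{sec1}

The Ore and noetherian conditions are two-sided, and $0\in\NN$. Noetherian
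domains are Ore \cite[Chapter 2]{MR}. So are domains of finite GKdimension,
because a domain that is not Ore contains a free algebra on two generators
\cite[Chapter 4]{KL}. If $R$ is an Ore domain, then elements of a larger
division ring that are right linearly independent over $R$ remain so over
$Q(R)$, as one sees by clearing denominators.

\begin{lemma}
\label{lemOre}
Let $S=R[t;\sigma,\delta]$, where $R$ is a domain.
\begin{enumerate}
\item The powers of $t$ are a basis of $S$ over $R$ on either side, and
$\sigma^k(r)t^k\in t^kr+\sum_{j<k}t^jR$ for all $r\in R$.
\item $S$ is a domain and the degree in $t$ is additive on products. Hence
every factor of a nonzero element of $R$ lies in $R$.
\item $S$ is Ore if and only if $R$ is Ore.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the rule $tr=\sigma(r)t+\delta(r)$, since
$\sigma$ is bijective. If $R$ is Ore, then $Q(R)[t;\sigma,\delta]$ is a
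principal ideal domain on both sides, hence Ore, and clearing denominators
shows that $S$ is Ore. Conversely, if $af=bg\neq0$ with $a,b\in R$ and
$f,g\in S$, then comparing left coefficients gives $aR\cap bR\ne0$. The other
side is symmetric.
\end{proof}

We order $\ZZ^r$ lexicographically, with the first coordinate the most
significant.

\section{Rank Functions on a Division Ring}
\label{sec2}

In this section $K$ is a fixed division ring and $E\subseteq F$ are division
subrings. An {\it $E$-space} is a finite dimensional right $E$-subspace of
$K$. A function on $E$-spaces is {\it increasing} if $X\subseteq X'$ implies
that its value at $X$ is at most its value at $X'$.

\begin{definition}
A {\it weight over $E$} is an increasing function $g$ from $E$-spaces to
$\NN$ such that $g(0)=0$ and
$$g(uX)=g(X),\qquad g(X+X')+g(X\cap X')\le g(X)+g(X')$$
for all $E$-spaces $X,X'$ and all $u\in K^{\times}$. It is a
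{\it rank function} if also $g(X)\le\dim_EX$ for all $X$. We partially order
weights by writing $g\preceq g'$ when $g'-g$ is increasing. Let $\RR(E)$ be
the poset of rank functions over $E$.
\end{definition}

The functions $0$ and $\dim_E$ are rank functions, and a sum of weights is a
weight. The inequality in the definition is called {\it submodularity}.
Applied to $X'$ and $X+W$, it gives
\begin{equation}
\label{Edim}\tag{E2.1.1}
g(X'+W)-g(X')\le g(X+W)-g(X)\qquad\text{whenever } X\subseteq X'.
\end{equation}
Taking $X=0$, we see that adding a line raises a rank function by at most
one. Thus $0\preceq\rho\preceq\dim_E$ for all $\rho\in\RR(E)$.

For a weight $g$ over $F$ and an $E$-space $X$, define
\begin{equation}
\label{Eflat}\tag{E2.1.2}
g^\flat(X)=\min_{Z\subseteq X}\bigl(g(ZF)+\dim_E X/Z\bigr),
\end{equation}
where $Z$ runs over the $E$-subspaces of $X$, and $ZF$ is the right $F$-span
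of $Z$.

\begin{lemma}
\label{lemFlat}
Let $g$ and $g'$ be weights over $F$.
\begin{enumerate}
\item $g^\flat\in\RR(E)$, and $g\preceq g'$ implies
$g^\flat\preceq g'^\flat$.
\item If $F$ has infinite right dimension over $E$, then $g^\flat=g'^\flat$
implies $g=g'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $g^\flat(uX)=g^\flat(X)$, and the choice $Z=0$ gives
$0\le g^\flat(X)\le\dim_EX$. Suppose $g\preceq g'$. For $F$-spaces $U,U'$ we
have
$$g(U+U')-g(U)\le g(U')-g(U\cap U')\le g'(U')-g'(U\cap U').$$
Let $Z\subseteq X$ and $Z'\subseteq X'$ attain the minima $g^\flat(X)$ and
$g'^\flat(X')$. Since $(Z\cap Z')F\subseteq ZF\cap Z'F$, the last display
yields
$$g((Z+Z')F)+g'((Z\cap Z')F)\le g(ZF)+g'(Z'F).$$
Add to this the identity
$$\dim_E\frac{X+X'}{Z+Z'}+\dim_E\frac{X\cap X'}{Z\cap Z'}
=\dim_E\frac XZ+\dim_E\frac{X'}{Z'}$$
to obtain
$$g^\flat(X+X')+g'^\flat(X\cap X')\le g^\flat(X)+g'^\flat(X').$$
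The case $g=g'$ says that $g^\flat$ is submodular. The case $X\subseteq X'$
says that $g'^\flat-g^\flat$ is increasing. As $0^\flat=0$, this last fact,
applied to $0\preceq g$, shows that $g^\flat$ is increasing.

(2) Let $H$ be an $F$-space with basis $v_1,\dots,v_k$. Choose an $E$-space
$C\subseteq F$ of dimension greater than both $g(H)$ and $g'(H)$, and put
$X=\sum_jv_jC$. Then $XF=H$. If $Z\subseteq X$ and $ZF\ne H$, then some $v_j$
is outside $ZF$. It follows that $v_jC\cap Z=0$, so
$\dim_EX/Z\ge\dim_EC$. The minimum in \eqref{Eflat} is therefore attained at
$Z=X$ for both weights, and $g(H)=g^\flat(X)=g'^\flat(X)=g'(H)$.
\end{proof}

\begin{definition}
Let $h(E)$ be the least $r\in\NN$ for which there is a strictly increasing
map $\RR(E)\to\ZZ^r$, or $\infty$ if there is none.
\end{definition}

Since $0\prec\dim_E$, we always have $h(E)\ge1$.

\begin{proposition}
\label{propDrop}
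If $h(E)<\infty$ and $F$ has infinite right dimension over $E$, then
$h(F)\le h(E)-1$.
\end{proposition}

\begin{proof}
Let $\Phi\colon\RR(E)\to\ZZ^r$ be strictly increasing. By Lemma
\ref{lemFlat}, for each $c\in\NN$ the map
$$\Phi_c\colon\RR(F)\to\ZZ^r,\qquad
\rho\mapsto\Phi\bigl((c\dim_F+\rho)^\flat\bigr)$$
is strictly increasing. Moreover,
$$\Phi_c(0)\le\Phi_c(\rho)\le\Phi_c(\dim_F)=\Phi_{c+1}(0)\le\Phi(\dim_E).$$
The first coordinates of $\Phi_0(0),\Phi_1(0),\dots$ thus form a bounded
nondecreasing sequence of integers, and for some $c$ those of $\Phi_c(0)$ and
$\Phi_{c+1}(0)$ agree. For this $c$ the first coordinate of $\Phi_c$ is
constant. Deleting it leaves a strictly increasing map
$\RR(F)\to\ZZ^{r-1}$.
\end{proof}

\section{Hilbert Polynomials of Rank Functions}
\label{sec3}

Let $A_n$ be an $n$-step extension of an Ore domain $A$, and put $K=Q(A_n)$
and $E=Q(A)$. By Lemma \ref{lemOre}(1), the monomials
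$$t^\alpha=t_n^{\alpha_n}\cdots t_1^{\alpha_1}\qquad(\alpha\in\NN^n)$$
are a right $A$-basis of $A_n$. We well-order the exponents by declaring
$\alpha<\beta$ if $\alpha_i<\beta_i$ for the largest $i$ at which they
differ. Let $A_{<\alpha}$ and $V_{<\alpha}$ be the right spans of
$\{t^\beta:\beta<\alpha\}$ over $A$ and over $E$, respectively. Let
$e_1,\dots,e_n$ be the standard basis of $\NN^n$.

\begin{lemma}
\label{lemShift}
For each $\alpha$ and $i$ there is a nonzero $y\in A_n$ such that
$$yt^\alpha\in t^{\alpha+e_i}+A_{<\alpha+e_i}\qquad\text{and}\qquad
yA_{<\alpha}\subseteq A_{<\alpha+e_i}.$$
\end{lemma}

\begin{proof}
If $i=n$, take $y=t_n$. Otherwise, induction on $n$ provides an element
$y'\in A_{n-1}$ that works for $\bar\alpha=(\alpha_1,\dots,\alpha_{n-1})$ and
$i$. Take $y=\sigma_n^{\alpha_n}(y')$. The $A_{n-1}$-bimodule
$L=\sum_{j<\alpha_n}t_n^jA_{n-1}$ lies in $A_{<\alpha+e_i}$, and we have
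$$A_{<\alpha}=L+t_n^{\alpha_n}A_{<\bar\alpha},\qquad
yt_n^{\alpha_n}\in t_n^{\alpha_n}y'+L.$$
Both assertions now follow from those for $y'$.
\end{proof}

\begin{proposition}
\label{propBound}
$h(E)\le n+1$.
\end{proposition}

\begin{proof}
For $\rho\in\RR(E)$ and $\alpha\in\NN^n$, set
$$\epsilon_\rho(\alpha)=\min_{X\subseteq V_{<\alpha}}
\bigl(\rho(X+t^\alpha E)-\rho(X)\bigr)\in\{0,1\},$$
where $X$ runs over $E$-spaces. By \eqref{Edim}, the minimum is attained by
every sufficiently large $X$.

\smallskip
{\it Step 1: $\epsilon_\rho(\alpha+e_i)\le\epsilon_\rho(\alpha)$.}
Let $X$ attain $\epsilon_\rho(\alpha)$. Take $y$ from Lemma \ref{lemShift}
and write $yt^\alpha=t^{\alpha+e_i}+z$. Then $X'=yX+zE$ lies in
$V_{<\alpha+e_i}$, and $X'+t^{\alpha+e_i}E=X'+yt^\alpha E$. By \eqref{Edim}
and invariance,
$$\epsilon_\rho(\alpha+e_i)\le\rho(X'+yt^\alpha E)-\rho(X')
\le\rho(yX+yt^\alpha E)-\rho(yX)=\epsilon_\rho(\alpha).$$

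{\it Step 2: if $\rho\prec\rho'$, then $\epsilon_\rho\le\epsilon_{\rho'}$,
with strict inequality somewhere.}
The function $\theta=\rho'-\rho$ is increasing, nonnegative and nonzero. For
each $\alpha$ and all sufficiently large $X\subseteq V_{<\alpha}$,
$$\epsilon_{\rho'}(\alpha)-\epsilon_\rho(\alpha)
=\theta(X+t^\alpha E)-\theta(X)\ge0.$$
By the left Ore condition, a basis of any $E$-space can be moved into $A_n$
by left multiplication by a nonzero element, and this does not change
$\theta$. So there is a least $\alpha$ for which some $E$-space
$W\subseteq V_{<\alpha}+t^\alpha E$ has $\theta(W)>0$. For this $\alpha$ and
all sufficiently large $X\subseteq V_{<\alpha}$, we have $\theta(X)=0$ and
$W\subseteq X+t^\alpha E$. The displayed difference is then positive.

\smallskip
{\it Step 3: counting.}
By Step 1 and Dickson's lemma, the set on which $\epsilon_\rho$ vanishes is a
finite union of translates $\beta+\NN^n$. A finite intersection of translates
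is a translate, and $\beta+\NN^n$ has $\binom{k-|\beta|+n}{n}$ points with
$|\alpha|=\sum\alpha_i\le k$ once $k\ge|\beta|$. By inclusion and exclusion,
there is a polynomial $p_\rho\in\ZZ[x]$ of degree at most $n$ with
$$p_\rho(k)=n!\sum_{|\alpha|\le k}\epsilon_\rho(\alpha)
\qquad\text{for all large }k.$$
If $\rho\prec\rho'$, then $p_\rho(k)<p_{\rho'}(k)$ for large $k$ by Step 2.
Listing the coefficients of $x^n,\dots,x,1$ in $p_\rho$ therefore defines a
strictly increasing map $\RR(E)\to\ZZ^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmChain}]
Propositions \ref{propDrop} and \ref{propBound} give
$$1\le h(E_m)\le h(E_0)-m\le n+1-m.\qedhere$$
\end{proof}

\section{Divisor Subalgebras and the Cancellation Theorems}
\label{sec4}

Given an isomorphism $\phi\colon A_n\to B_n$, we use it to identify the two
algebras. The next lemma is the part of the argument shared with \cite{TZZ}.

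\begin{lemma}
\label{lemDiv}
Let $A$ be a domain with $\DD(1)=A$, and suppose that $A_n=B_n$.
\begin{enumerate}
\item $A\subseteq B$.
\item The powers of any $b\in B\setminus A$ are linearly independent over $A$
on either side.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra $A_n$ is a domain, hence so is every $B_i$. By $n$
applications of Lemma \ref{lemOre}(2), every factor of a nonzero element of
$B$ lies in $B$. So $D_j\subseteq B$ implies $D_{j+1}\subseteq B$, and
$A=\bigcup_jD_j\subseteq B$.

(2) Choose $i\ge1$ with $b\in A_i\setminus A_{i-1}$. The powers of $b$ have
distinct degrees in $t_i$, and multiplication by a nonzero element of $A$
preserves these degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
By Lemma \ref{lemOre}(3), the algebra $A_n=B_n$ and all the $B_i$ are Ore
domains. By Lemma \ref{lemDiv}(1) we have a chain with $n+1$ steps
$$Q(A)\subseteq Q(B)\subseteq Q(B_1)\subseteq\cdots\subseteq Q(B_n)=Q(A_n).$$
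The last $n$ steps have infinite right dimension, as the powers of
$s_1,\dots,s_n$ show. If $A\ne B$, then so does the first, by Lemma
\ref{lemDiv}(2). This contradicts Theorem \ref{thmChain}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmGK} and \ref{thmStrat}]
In both cases $A$ is an Ore domain, so Theorem \ref{thmMain} applies.
\end{proof}

\section{A Comment, an Example and a Question}
\label{sec5}

\subsection{The locally algebraic case}
For Theorem \ref{thmGK} alone, Sections \ref{sec2} and \ref{sec3} can be
replaced by a single count. The idea is that of \cite{TZZ}, but the
associated graded rings and the GKdimension of $B$ are not needed.

Let $V\ni1$ be a finite dimensional generating subspace of $A$, and put
$\gamma(k)=\dim_\Bbbk V^k$. There is an integer $d$ with $\gamma(k)\le k^d$
for large $k$. Since $\sigma_i$ is locally algebraic, $A_{i-1}$ has a finite
dimensional $\sigma_i$-stable generating subspace $W\ni1$. Choose $c\ge1$
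with $\delta_i(W)\subseteq W^c$. Then $t_iW^k\subseteq W^kt_i+W^{k+c}$, and
so $(W+\Bbbk t_i)^k\subseteq\sum_{j\le k}W^{ck}t_i^j$. By induction on $i$,
every finite dimensional subspace $U$ of $A_n$ satisfies
$$\dim_\Bbbk U^k\le Ck^n\gamma(Ck)\qquad(k\ge1)$$
for some integer $C$ depending on $U$.

Now suppose that $A_n=B_n$ and $b\in B\setminus A$. By Lemma \ref{lemDiv},
the products $b^{j_0}s_1^{j_1}\cdots s_n^{j_n}$ are left linearly independent
over $A$. For $U=V+\Bbbk b+\sum_i\Bbbk s_i$ this gives
$\dim_\Bbbk U^{(n+2)k}\ge k^{n+1}\gamma(k)$. Comparing the two estimates, we
find an integer $N\ge2$ with $k\gamma(k)\le N\gamma(Nk)$ for all $k\ge1$.
Hence $\gamma(Nk)\ge N^{d+1}\gamma(k)$ for large $k$, and iterating
contradicts $\gamma(k)\le k^d$. Thus $A=B$.

\subsection{Algebras of infinite GKdimension}
Theorem \ref{thmMain} applies to every division algebra, and to every Ore
domain generated by its units. It also covers the following algebra, whose
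skew cancellation was left undecided in \cite[Example 5.3]{TZZ}.

\begin{example}
For $i\ge1$ let $q_i\in\Bbbk\setminus\{0,1\}$. Form the tensor product of all
the quantum Weyl algebras
$\Bbbk\langle x_i,y_i\rangle/(x_iy_i-q_iy_ix_i-1)$, and let $A$ be obtained
from it by inverting the normal elements $z_i=x_iy_i-y_ix_i$. The first $r$
factors give a localization of a $2r$-step extension of $\Bbbk$. So $A$ is an
increasing union of Ore domains, and is itself an Ore domain. The units
$z_i^{\pm1}$ lie in $D_1$, as does the nonzero element
$y_ix_i=(z_i-1)/(q_i-1)$. Hence $x_i,y_i\in D_2$ and $\DD(1)=A$. By Theorem
\ref{thmMain}, $A$ is strongly skew cancellative.
\end{example}

\subsection{Beyond Ore domains}
Our proof takes place in the division ring $Q(A_n)$, so it does not answer
the following.

\begin{question}
Does Theorem \ref{thmMain} hold for every domain $A$ with $\DD(1)=A$?
\end{question}

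\end{document}
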